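\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ex}{\mathbf E_\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimh}{\dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{Dimension of two-valued sets without a two-point estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schoug, Sep\'ulveda and Viklund proved that the two-valued set $\A_{-a,b}$ of
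the planar Gaussian free field has almost sure Hausdorff dimension
$d=2-2\lambda^2/(a+b)^2$. We give a short proof of their theorem. The
conditional expectation of a suitable cosine of the field vanishes away from the
set, and it inherits the moment bounds of imaginary chaos by Jensen's
inequality. The lower bound then follows from the mass distribution principle.
Given the existence and connectedness of the set, the proof is self-contained
and needs no two-point estimate, no zero-one law and no SLE.
\end{abstract}

\section{Introduction}

Consider a zero-boundary Gaussian free field (GFF) $\Gamma$ in the unit disc
$\D$, normalized so that its covariance behaves like $-\log|z-w|$ near the
diagonal, and put $\lambda=\pi/2$. Local sets \cite{SS} play for $\Gamma$ the
role that stopping times play for Brownian motion: given a local set $A$, the
field off $A$ is the sum of a harmonic function $h_A$ and a GFF in
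$\D\setminus A$.

Aru, Sep\'ulveda and Werner \cite{ASW} showed that if $a,b>0$ and
$a+b\ge2\lambda$, then there is a thin local set whose harmonic function takes
only the values $-a$ and $b$. It is called the \emph{two-valued set} and is
denoted $\A_{-a,b}$. They also bounded its dimension from above. The almost sure
value was established by Schoug, Sep\'ulveda and Viklund
\cite[Theorem 1.1]{SSV}, and our purpose is to give a simpler proof of their
result.

\begin{thm}\label{thm:dim}
Fix $a,b>0$ with $a+b\ge 2\lambda$. With probability one,
\[
\dimh \A_{-a,b}=2-\frac{2\lambda^2}{(a+b)^2}.
\]
\end{thm}

The two inequalities are proved in Section~\ref{sect:dim}. We use the notation
\[
\sigma_c=\frac{\pi}{a+b}\in(0,1],\qquad
d=2-\frac{\sigma_c^2}{2},\qquad m=\frac{b-a}{2},
\]
so that $d$ is the dimension in the theorem and $m$ is the midpoint of $[-a,b]$.

For $a=b=2\lambda$ the set is the CLE$_4$ carpet, whose dimension $15/8$ was
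found in \cite{SSW,NW}. For $a+b=2\lambda$ it is built from SLE$_4$-type curves,
which have dimension $3/2$ by Beffara's theorem \cite{Bef}. For general $a,b$,
the only earlier proof that we know of is the one in \cite{SSV}. There one
computes the conditional correlation functions, given the set, of the imaginary
chaos $e^{i\sigma\Gamma}$ for $\sigma<\sigma_c$. An observable with three
insertions then bounds the probability that the set comes close to two given
points, and an energy estimate gives the lower bound with positive probability.
The almost sure statement is obtained from the iterative construction of the
sets and Beffara's theorem.

We keep the central idea of \cite{SSV}, which is to condition the cosine of the
field on the set, but we take $\sigma=\sigma_c$ from the start. The resulting
object $\mu$ is not new. Up to normalization it is the measure of
\cite[Section 6]{SSV}, which is constructed there after the dimension has been
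computed, and which was recently used in \cite{AS} to decompose the XOR-Ising
field. (For real chaos conditioned on local sets, see \cite{APS}.) Our point is
that $\mu$ gives the lower bound directly, and makes all of the steps listed
above unnecessary.

The moment bound for imaginary chaos that we need is known, in sharper forms,
from \cite{JSW,ABJJ}, where it is used to study the regularity of the chaos.
Since $\sigma_c\le1$, we can prove it in a few lines with Cauchy's determinant,
a classical device for the two-component Coulomb gas \cite{DL,Fro}. High moments
of a natural measure have also been used to obtain regularity and dimension
results for SLE; see \cite{Zhan}.

\subsection{Why the cosine sees the dimension}

Here is an informal account of the proof. The function
$t\mapsto\cos(\sigma_c(t-m))$ vanishes at $-a$ and $b$ and is positive at $0$.
Away from $\A_{-a,b}$ the field is $-a$ or $b$ plus a centered Gaussian, so
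$\cos(\sigma_c(\Gamma-m))$ has conditional mean zero there. The conditional mean
$\mu$ of the renormalized cosine is therefore carried by $\A_{-a,b}$.

At scale $\ell$ the renormalized cosine has size $\ell^{-\sigma_c^2/2}$, so its
integral over a square of side $\ell$ is of order $\ell^d$. This is true in
every $L^p(\P)$ with $p<\infty$, and conditioning can only decrease these norms.
With $p$ large we can afford a union bound over all dyadic squares, and we find
that none of them has mass much larger than $\ell^d$. A set of dimension less
than $d$ cannot carry such a $\mu$, unless $\mu=0$. But $\mu\ne0$ almost surely,
because the average of the cosine over a thin annulus along $\partial\D$
concentrates around its mean, which is positive.

The upper bound comes from the same conditional expectation with
$\sigma<\sigma_c$, for which the cosine is bounded away from zero on $[-a,b]$.

\section{Preliminaries}

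We write $|U|$ for the area of $U$. Dyadic squares are half-open, so that any
two are nested or disjoint, and $\ell(Q)$ is the side length of $Q$. Let $\cQ$
be the family of dyadic squares whose closure lies in $\D$, and let $\cR$ be the
family of finite (possibly empty) unions of squares of $\cQ$. Both families are
countable.

\subsection{Gaussian free field and local sets}

The GFF $\Gamma$ is the centered Gaussian random distribution on $\D$ with
covariance kernel
\[
G(z,w)=\log\frac{|1-\bar z w|}{|z-w|}\ge0 .
\]
Let $A\subset\overline\D$ be a random compact set, and let $\Gamma_A$ be a
random distribution on $\D$ whose restriction to $\D\setminus A$ is a harmonic
function $h_A$. Let $\F_A$ be the sigma algebra generated by $(A,\Gamma_A)$. One
calls $A$ a \emph{local set} if, conditionally on $\F_A$, the distribution
$\Gamma-\Gamma_A$ is centered Gaussian with covariance kernel
$G_{\D\setminus A}$. Here $G_{\D\setminus A}(x,y)$ is the Green's function
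$G_O(x,y)$ if $x$ and $y$ lie in the same component $O$ of $\D\setminus A$, and
is $0$ otherwise.

Fix a smooth radial probability density $\rho$ with compact support in $\D$. For
$\eps<\dist(z,\partial\D)$ put
\[
\rho_{z,\eps}(x)=\eps^{-2}\rho\big((x-z)/\eps\big),\qquad
\Gamma_\eps(z)=(\Gamma,\rho_{z,\eps}).
\]
Let $\xi_1,\xi_2,\dots$ be auxiliary independent points with density $\rho$, and
let $\Ex$ denote the average over these points only. Then
\begin{equation}\label{e:cov}
\E[\Gamma_\eps(z)\Gamma_{\eps'}(w)]
=\Ex\, G(z+\eps\xi_1,w+\eps'\xi_2)\le G(z,w),
\end{equation}
with equality if $|z-w|>\eps+\eps'$. Indeed, in each variable $G$ is
superharmonic, and harmonic off the diagonal. The identity in \eqref{e:cov} also
shows that $\Var\Gamma_\eps(z)=\log(1/\eps)+O(1)$ as $\eps\to0$, uniformly on
compact subsets of $\D$.

\subsection{Two-valued local sets}

The next statement is all that we take from the theory of two-valued sets. Its
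first two items are part of their definition.

\begin{prop}[{\cite[Propositions 2 and 4]{ASW}}]\label{p:tvs}
For $a,b>0$ with $a+b\ge2\lambda$, the two-valued set $A=\A_{-a,b}$ exists and
is a local set of $\Gamma$ with the following properties.
\begin{itemize}
\item[\textup{(A1)}] Almost surely, $h_A$ takes values in $\{-a,b\}$.
\item[\textup{(A2)}] $A$ is thin: for each $f\in C_c^\infty(\D)$, almost surely
$(\Gamma_A,f)=\int_{\D\setminus A}h_Af$.
\item[\textup{(A3)}] Almost surely, $A\cup\partial\D$ is connected.
\end{itemize}
\end{prop}

From now on $A=\A_{-a,b}$.

\subsection{Imaginary multiplicative chaos}

This subsection concerns the field alone. Fix $0<\sigma\le1$. We will use that
for every bounded Borel set $U$ and every $z\in\C$,
\begin{equation}\label{e:riesz}
\int_U|z-w|^{-\sigma^2}\,dw\le2\pi|U|^{1-\sigma^2/2},
\end{equation}
which holds because, for given area, the integral is largest for a disc centered
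at $z$. For a Borel set $U$ with closure in $\D$, define
\[
\V_\eps(z)=\exp\Big(i\sigma\Gamma_\eps(z)
+\frac{\sigma^2}{2}\Var\Gamma_\eps(z)\Big),
\qquad \V_\eps(U)=\int_U\V_\eps(z)\,dz .
\]
We have $\E\V_\eps(z)=1$ and
$\E[\V_\eps(z)\overline{\V_{\eps'}(w)}]
=\exp(\sigma^2\E[\Gamma_\eps(z)\Gamma_{\eps'}(w)])$.
Since $e^{\sigma^2G(z,w)}\le2/|z-w|$ is integrable, \eqref{e:cov} and dominated
convergence give
\[
\E\big[\V_\eps(U)\overline{\V_{\eps'}(U)}\big]\longrightarrow
\iint_{U^2}e^{\sigma^2G(z,w)}\,dz\,dw\qquad\text{as }\eps,\eps'\to0 .
\]
Hence $\V_\eps(U)$ is Cauchy in $L^2(\P)$. Its limit $\V(U)$ is the
\emph{imaginary chaos} of $U$, and
\begin{equation}\label{e:var}
\E\V(U)=|U|,\qquad
\E\big|\V(U)-|U|\big|^2=\iint_{U^2}\big(e^{\sigma^2G(z,w)}-1\big)\,dz\,dw .
\end{equation}
We need one estimate in the bulk and one near the boundary.

\begin{lemma}\label{l:moments}
For every compact $K\subset\D$ and every integer $n\ge1$ there is $C<\infty$
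such that for all Borel sets $U\subset K$,
\[
\E|\V(U)|^{2n}\le C\,|U|^{n(2-\sigma^2/2)} .
\]
\end{lemma}

\begin{proof}
Let $\eps<\dist(K,\partial\D)/2$. Put $q_j=1$ for $j\le n$ and $q_j=-1$ for
$n<j\le2n$. The formula for the Gaussian characteristic function gives the first
line below. The second follows from the identity in \eqref{e:cov} and Jensen's
inequality.
\begin{align*}
\E|\V_\eps(U)|^{2n}
&=\int_{U^{2n}}\exp\Big(-\sigma^2\sum_{j<k}q_jq_k
   \E[\Gamma_\eps(z_j)\Gamma_\eps(z_k)]\Big)\,dz_1\cdots dz_{2n}\\
&\le\Ex\int_{U^{2n}}\exp\Big(-\sigma^2\sum_{j<k}q_jq_k
   G(z_j+\eps\xi_j,z_k+\eps\xi_k)\Big)\,dz_1\cdots dz_{2n}.
\end{align*}
For $j\le n$ write $x_j=z_j+\eps\xi_j$ and $y_j=z_{n+j}+\eps\xi_{n+j}$. These
points lie in a compact subset of $\D$ depending only on $K$, on which
$G(z,w)+\log|z-w|$ is bounded. So the last integrand is at most a constant
$C(K,n)$ times
\[
\bigg(\frac{\prod_{j<k}|x_j-x_k||y_j-y_k|}{\prod_{j,k}|x_j-y_k|}\bigg)^{\sigma^2}
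=\bigg|\det\Big(\frac1{x_j-y_k}\Big)_{j,k}\bigg|^{\sigma^2}
\le\sum_{\tau\in S_n}\prod_{j=1}^n|x_j-y_{\tau(j)}|^{-\sigma^2}.
\]
The equality is Cauchy's determinant formula, and the inequality holds because
$t\mapsto t^{\sigma^2}$ is subadditive. For fixed $\xi$ and $\tau$, the integral
of the product over $U^{2n}$ factors into $n$ double integrals. By
\eqref{e:riesz}, each is at most $2\pi|U|^{2-\sigma^2/2}$. This proves the bound
for $\V_\eps(U)$, uniformly in $\eps$, and Fatou's lemma along an almost surely
convergent subsequence proves it for $\V(U)$.
\end{proof}

\begin{lemma}\label{l:boundary}
For every $\delta\in(0,1)$ there is a nonempty deterministic set $U\in\cR$ such
that
\[
\E\Big|\frac{\V(U)}{|U|}-1\Big|^2\le2\pi\sqrt\delta .
\]
\end{lemma}

\begin{proof}
The open annulus $\{1-\delta<|z|^2<1\}$ has area $\pi\delta$, so it contains a
set $U\in\cR$ with $|U|\ge\delta$. Since $1-\bar zw=1-|z|^2+\bar z(z-w)$, for
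$z,w\in U$ we have
\[
e^{\sigma^2G(z,w)}-1\le\frac{|1-\bar zw|}{|z-w|}-1\le\frac{\delta}{|z-w|}.
\]
By \eqref{e:var}, and \eqref{e:riesz} with exponent $1$, the expectation in the
statement is at most $2\pi\delta|U|^{-1/2}\le2\pi\sqrt\delta$.
\end{proof}

\section{Imaginary chaos conditioned on a two-valued set}

\subsection{Main estimate}

Let $\V$ be the imaginary chaos with $\sigma=\sigma_c$. For each of the
countably many sets $U\in\cR$, fix a version of
\[
\mu(U)=\E\big[\re\big(e^{-i\sigma_cm}\,\V(U)\big)\,\big|\,\F_A\big].
\]
We will not need to know that $\mu$ is positive, or that it extends to a
measure.

\begin{prop}\label{p:main}
Almost surely, all of the following hold.
\begin{itemize}
\item[\textup{(i)}] $\mu$ is finitely additive on $\cR$.
\item[\textup{(ii)}] $\mu(U)=0$ for every $U\in\cR$ with
$\overline U\cap A=\emptyset$.
\item[\textup{(iii)}] For every $Q_0\in\cQ$ and $s\in(0,d)$ there is a random
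$M<\infty$ such that $|\mu(Q)|\le M\ell(Q)^s$ for all dyadic squares
$Q\subset Q_0$.
\item[\textup{(iv)}] $\mu(Q_0)\ne0$ for some $Q_0\in\cQ$.
\end{itemize}
\end{prop}

\subsection{Cosine of the field}

We need to compute only one conditional expectation. By the definition of a
local set, given $\F_A$ the variable $\Gamma_\eps(z)$ is Gaussian, with mean and
variance
\[
h_\eps(z)=(\Gamma_A,\rho_{z,\eps}),\qquad
v_\eps(z)=\Ex\,G_{\D\setminus A}(z+\eps\xi_1,z+\eps\xi_2).
\]
Therefore, for any real $\sigma$, almost surely
\begin{equation}\label{e:cos}
\E\big[\cos\big(\sigma(\Gamma_\eps(z)-m)\big)\,\big|\,\F_A\big]
=e^{-\sigma^2v_\eps(z)/2}\cos\big(\sigma(h_\eps(z)-m)\big).
\end{equation}
Note also that $t\mapsto\sigma_c(t-m)$ maps $[-a,b]$ onto $[-\pi/2,\pi/2]$.

\subsection{Proof of Proposition \ref{p:main}}

Since $\cR$ is countable, in (i)--(iii) we may fix the sets involved. In (iii)
we may also fix $s$, as it suffices to consider rational values.

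\smallskip
(i) Each $\V_\eps$ is additive. Additivity is preserved by $L^2$ limits and by
conditional expectations.

\smallskip
(ii) Let $0<\eps<\eta<\dist(U,\partial\D)$, and consider the event
$E_\eta=\{\dist(U,A)>\eta\}\in\F_A$. On this event, for $z\in U$ the disc
$B(z,\eps)$ lies in $\D\setminus A$, so $h_\eps(z)=h_A(z)\in\{-a,b\}$ by (A1).
Thus for $\sigma=\sigma_c$ the right-hand side of \eqref{e:cos} vanishes on
$E_\eta$. Multiply by the deterministic factor
$\exp(\sigma_c^2\Var\Gamma_\eps(z)/2)$ and integrate over $z\in U$. By Fubini's
theorem,
\[
\E\big[\re\big(e^{-i\sigma_cm}\,\V_\eps(U)\big)\,\big|\,\F_A\big]=0
\qquad\text{almost surely on }E_\eta .
\]
The left-hand side tends to $\mu(U)$ in $L^2(\P)$ as $\eps\to0$, so $\mu(U)=0$
almost surely on $E_\eta$. Now let $\eta\to0$ along a sequence.

\smallskip
(iii) Choose an integer $n>1/(d-s)$. For dyadic $Q\subset Q_0$, the conditional
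Jensen inequality and Lemma~\ref{l:moments} give
\[
\E|\mu(Q)|^{2n}\le\E|\V(Q)|^{2n}\le C\,\ell(Q)^{2nd}.
\]
At most $4^k$ of these squares have side $2^{-k}$, so
\[
\E\sum_{Q\subset Q_0}\bigg(\frac{|\mu(Q)|}{\ell(Q)^s}\bigg)^{2n}
\le C\sum_{k\ge0}4^{k}\,4^{-kn(d-s)}<\infty .
\]
The sum over $Q$ is thus almost surely finite, and so its terms are bounded.

\smallskip
(iv) Put $c=\cos(\sigma_cm)$, which is positive because $0\in(-a,b)$. Let
$\delta\in(0,1)$ and take $U$ from Lemma~\ref{l:boundary}. Then $\mu(U)/|U|-c$
is the conditional expectation of
$\re\big(e^{-i\sigma_cm}(\V(U)/|U|-1)\big)$. By Jensen's inequality again,
\[
c^2\,\P\big(\mu(U)=0\big)\le\E\Big(\frac{\mu(U)}{|U|}-c\Big)^2
\le2\pi\sqrt\delta .
\]
By (i), the probability that $\mu$ vanishes on all of $\cQ$ is therefore at most
$2\pi c^{-2}\sqrt\delta$. Since $\delta$ is arbitrary, it is zero. \qed

\section{One-point estimate}

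The next bound is used only for the upper bound on the dimension. It also
follows from the law of the conformal radius of $\D\setminus A$, which is the
route taken in \cite{ASW,SSV}. We derive it from \eqref{e:cos} instead.

\begin{lemma}\label{l:onepoint}
Let $0<\sigma<\sigma_c$ and let $K\subset\D$ be compact. There are $C<\infty$
and $\eps_0>0$ such that for all $z\in K$ and $\eps<\eps_0$,
\[
\P\big(\dist(z,A)\le\eps\big)\le C\eps^{\sigma^2/2}.
\]
\end{lemma}

\begin{proof}
We claim that if $\dist(z,A)\le\eps$, then
\begin{equation}\label{e:koebe}
G_{\D\setminus A}(x,y)\le\log\frac{32\eps}{|x-y|}
\qquad\text{for distinct }x,y\in B(z,\eps).
\end{equation}
The right-hand side is positive, so we may assume that $x$ and $y$ lie in one
component $O$ of $\D\setminus A$. By (A3), $O$ is simply connected. Let
$\varphi$ map $\D$ conformally onto $O$ with $\varphi(0)=x$, and put
$u=\varphi^{-1}(y)$. Then $G_O(x,y)=-\log|u|$, so \eqref{e:koebe} says that
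$|x-y|\le32\eps|u|$. This is clear if $|u|>1/2$. If $|u|\le1/2$, Koebe's growth
and one-quarter theorems give
\[
|x-y|\le\frac{|\varphi'(0)|\,|u|}{(1-|u|)^2}
\le16\dist(x,\partial O)\,|u|\le32\eps|u| .
\]
This proves the claim. Hence, on the event $\{\dist(z,A)\le\eps\}$,
\[
v_\eps(z)\le v_*:=\Ex\log\frac{32}{|\xi_1-\xi_2|}<\infty .
\]

By (A1) and (A2), almost surely $h_\eps(z)\in[-a,b]$. So the cosine on the
right-hand side of \eqref{e:cos} is at least
$c_\sigma:=\cos(\pi\sigma/(2\sigma_c))>0$. Taking expectations in \eqref{e:cos},
we obtain
\begin{align*}
c_\sigma e^{-\sigma^2v_*/2}\,\P\big(\dist(z,A)\le\eps\big)
&\le\E\cos\big(\sigma(\Gamma_\eps(z)-m)\big)\\
&\le e^{-\sigma^2\Var\Gamma_\eps(z)/2}=O(\eps^{\sigma^2/2}).\qedhere
\end{align*}
\end{proof}

\section{Hausdorff dimension}\label{sect:dim}

We now deduce Theorem~\ref{thm:dim} from Lemma~\ref{l:onepoint} and
Proposition~\ref{p:main}.

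\subsection{Upper bound}

Let $s>d$ and choose $\sigma\in(0,\sigma_c)$ with $2-\sigma^2/2<s$. Fix
$Q_0\in\cQ$, and let $N_k$ be the number of its dyadic subsquares of side
$2^{-k}$ that meet $A$. The center of such a square is within distance $2^{-k}$
of $A$, so Lemma~\ref{l:onepoint} gives $\E N_k=O(2^{k(2-\sigma^2/2)})$. Thus
$\sum_kN_k2^{-ks}$ has finite mean. It follows that almost surely
$N_k2^{-ks}\to0$, and hence $\dimh(A\cap Q_0)\le s$. The countable family $\cQ$
covers $\D$, and $\dimh\partial\D=1<d$. Letting $s\downarrow d$ along a
sequence, we get $\dimh A\le d$ almost surely.

\subsection{Lower bound}

What remains is deterministic. It is the usual proof of the mass distribution
principle, arranged so that finite additivity is enough. Fix an outcome for
which (i)--(iv) of Proposition~\ref{p:main} hold. Take $Q_0$ from (iv), let
$s\in(0,d)$, and take $M$ from (iii).

Let $(B_j)$ be a cover of $A\cap\overline{Q_0}$ by open discs of diameters
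$r_j\le\ell(Q_0)$. We will bound $\sum_jr_j^s$ from below, and by compactness we
may assume that the cover is finite. Cover each $B_j\cap Q_0$ by at most four
dyadic subsquares of $Q_0$ with side in $[r_j,2r_j)$. The union $W$ of all these
squares is the disjoint union of the maximal ones among them. The set
$Q_0\setminus W\in\cR$ is disjoint from the open set $\bigcup_jB_j$. The same is
then true of its closure, which therefore does not meet $A$. So
$\mu(Q_0\setminus W)=0$ by (ii), and (i) and (iii) give
\[
0<|\mu(Q_0)|=|\mu(W)|\le4M\sum_j(2r_j)^s .
\]
Thus $\sum_jr_j^s$ is bounded below by a positive number that does not depend on
the cover, and $\dimh A\ge s$. Since $s<d$ was arbitrary, $\dimh A\ge d$. This
completes the proof of Theorem~\ref{thm:dim}. \qed

\section{Remarks on other local sets}

The two halves of the proof use different parts of Proposition~\ref{p:tvs}. Keep
$a,b>0$ with $a+b\ge2\lambda$, and let $A$ now be any local set of $\Gamma$.

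The lower bound used only that $\cos(\sigma_c(h_A-m))=0$. Hence $\dimh A\ge d$
almost surely whenever $h_A$ takes its values in $b+(a+b)\Z$. The set need not
be thin or connected to the boundary, and $h_A$ need not be bounded.

The upper bound used (A1) only through the inequalities $-a\le h_A\le b$. Hence
$\dimh A\le d$ almost surely for every local set that satisfies these
inequalities together with (A2) and (A3).

\end{document}
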